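# Minimum-time SU(4) gate design with bounded single-qubit drives: a single-pulse scheme for cross-resonance devices

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how long an SU(4) gate, including its single-qubit factors, must take on a cross-resonance (CR) device with coupling strength $\nu$ and Rabi frequency at most $\Omega$. Outside a set of gates of measure zero, the minimum is $T_0+\kappa/\Omega+O(\nu/\Omega^2)$. Here $T_0$ is the known limit for instantaneous single-qubit gates, and $\kappa$ is an elementary function of two expectation values. The lower bound holds for all pulse shapes. A closed-form schedule with one uninterrupted CR pulse attains it and treats the static $ZZ$ interaction exactly. For $ZX$ coupling, the Haar average of $\kappa$ is $(\pi-3)/2\approx0.071$. This is one eighth of the best overhead available to a pulse of length $T_0$ with separate single-qubit corrections. First-order immunity to Stark-shift drift costs no additional time at this order.

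## I. Introduction

Two-qubit gates consume much of the coherence time of superconducting processors. Fixed-frequency transmons usually implement them by cross resonance [1], which is slow compared with single-qubit rotations. Scaling the CR pulse to the required entangling angle shortens the gates [2].

Sugawara and Satoh [3] also removed the echo. They identify a plain CR pulse by unitary process tomography and extract $R_{ZZ}(\theta)$ from it with a first-order perturbative model. A general gate is then assembled from its Cartan decomposition,

$$U=K_{\rm out}\,U_d(a,b,c)\,K_{\rm in},\qquad U_d=e^{-\frac i2(aXX+bYY+cZZ)},\tag{1}$$

where $K_{\rm in},K_{\rm out}\in SU(2)\otimes SU(2)$ and $\pi/2\ge a\ge b\ge|c|$. Equation (1) also fixes our choice of global phase. Their layout has three CR pulses and four layers of single-qubit gates, with two $\pi/2$ pulses per qubit in each layer.

If single-qubit gates are instantaneous, the minimum time is [4, 5]

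$$T_0=\Theta/\nu,\qquad \Theta=(a+b+|c|)/2.\tag{2}$$

The AshN scheme [6] and its extension to arbitrary couplings, ReQISC [7], reach the corresponding limit with one pulse by driving the qubits during the interaction. They produce only a gate locally equivalent to $U$, and the time of the correcting single-qubit gates is not counted. Concurrent drives have also been used to enlarge native gate sets [8] and to absorb some single-qubit gates [9].

Howard et al. [10] studied the complete gate at finite drive numerically and experimentally, and noted that no analytical limit was known. Exact results exist under other constraints, such as one arbitrarily fast qubit [11] or a bound on the spectral width of a fully controllable Hamiltonian [12]. Recent work on weak driving is numerical [13].

In this study we obtain what is, to our knowledge, the first sharp finite-drive correction to Eq. (2) for generic gates. The design follows the one maximally entangled state that must acquire the full phase $\Theta$.

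- In STEP 1, opposite drives on the two qubits align this state with the coupling.
- In STEP 2, we decompose the gate that remains.
- In STEP 3, equal drives perform all other rotations while the state acquires phase at the maximal rate.

Only the alignment at the two ends of the pulse costs extra time.

Section II sets up the model. Section III gives the bounds, the schedules and a comparison with earlier schemes. Section IV discusses limitations, and Sec. V concludes. All results are analytical.

## II. Preliminaries

### A. Cartan coefficients in the magic basis

Let $f_0=(|01\rangle-|10\rangle)/\sqrt2$ and $f_w=i(w\cdot\boldsymbol\sigma\otimes I)f_0$ for $w\in\mathbb R^3$. Transposes and real parts of matrices refer to the magic basis $(f_0,f_x,f_y,f_z)$ [14]. In this basis local gates form $SO(4)$, local Hamiltonians are imaginary, and two-body terms are real symmetric. Maximally entangled states are real unit vectors up to a phase.

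A Cartan decomposition is equivalent to a factorization

$$U=O_L\,{\rm diag}(e^{-i\lambda_j})\,O_R,\qquad O_L,O_R\in SO(4),\qquad \textstyle\sum_{j=0}^3\lambda_j=0,\tag{3}$$

with $(a,b,-c)=(\lambda_0+\lambda_1,\lambda_0+\lambda_2,\lambda_0+\lambda_3)$. Each $|\lambda_j|$ is at most $(|a|+|b|+|c|)/2$. We use the following form of the standard eigenphase argument [5].

**Lemma.** Let $W=O_L\,{\rm diag}(e^{-i\lambda_j})\,O_R$ with $O_L,O_R\in SO(n)$. Let $V_1,V_2$ be propagators of Hamiltonians whose real parts $A(t)$ satisfy $\int\|A\|\,dt\le\eta$ in total. Then $V_2WV_1$ has a factorization of the same form with

$$|\lambda_j'-\lambda_j|\le\eta,\qquad \textstyle\sum_j\lambda_j'=\sum_j\lambda_j+\int{\rm tr}A\,dt .$$

*Proof.* Replace $A$ by $sA$ and call the product $W(s)$. The unitary matrix $M(s)=W(s)^TW(s)$ is analytic in $s$, and $\|dM/ds\|\le2\eta$. Its eigenvalues $e^{-2i\lambda_j(s)}$ can be chosen analytic [15], with $\lambda_j(0)=\lambda_j$ and $|d\lambda_j/ds|\le\eta$. Continuity of the determinant gives the sum rule.

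Since $M(1)$ is symmetric and unitary, it is diagonalized by some $O_R'\in SO(n)$. The matrix $O_L'=W(1)O_R'^T{\rm diag}(e^{i\lambda_j(1)})$ is unitary and orthogonal, hence real. Its determinant is one by the sum rule. ∎

### B. CR Hamiltonian with bounded drives

We add single-qubit drives to the effective Hamiltonian used in [3]:

$$H(t)=Z\otimes g(t)\cdot\boldsymbol\sigma+\tfrac12u_1(t)\cdot\boldsymbol\sigma\otimes I+\tfrac12I\otimes u_2(t)\cdot\boldsymbol\sigma,\tag{4}$$

$$g_z=\nu\cos\alpha,\qquad g_x^2+g_y^2\le\nu^2\sin^2\alpha,\qquad u_{k,x}^2+u_{k,y}^2\le\Omega^2 .$$

The parameters $\nu$ and $\alpha\in[0,\pi]$ are the $\nu_{ZN}$ and $\alpha$ measured in [3]. The component $g_z$ is the static $ZZ$ interaction, and $(g_x,g_y)$ is set by the amplitude and phase of the CR tone. The vectors $u_k$ are total local fields, including crosstalk and Stark shifts. Their $z$ components are detunings and are unrestricted. All controls are piecewise continuous.

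A schedule *implements* $U$ if its propagator equals $U$ up to a global phase and virtual $Z$ rotations [16] at its two ends. We write $T^*(U)$ for the infimum of the durations of such schedules, and set $\epsilon=\nu/\Omega$.

The coupling in Eq. (4) is always a locally rotated multiple of $ZZ$ of strength at most $\nu$. The result of [4, 5] therefore gives

$$T^*\ge\frac{|a|+|b|+|c|}{2\nu}\qquad\text{whenever } |a|,|b|,|c|\le\pi/2 .\tag{5}$$

### C. Misalignment angles

A maximally entangled state has an orthogonal correlation matrix $\langle\sigma_j\otimes\sigma_k\rangle$. Hence $\langle Z\otimes\boldsymbol\sigma\rangle$ is a unit vector, with polar angle $\vartheta=\arccos\langle ZZ\rangle$. The $z$ fields leave $\vartheta$ unchanged, and each transverse drive changes $\cos\vartheta$ at a rate of at most $\Omega\sin\vartheta$. Under the local terms of Eq. (4) we thus have

$$\langle Z\otimes g\cdot\boldsymbol\sigma\rangle\le\nu\cos(\vartheta-\alpha),\qquad|\dot\vartheta|\le2\Omega.\tag{6}$$

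For $c\ne0$ put $\varsigma=-{\rm sgn}\,c$ and $\Phi=(|01\rangle+\varsigma|10\rangle)/\sqrt2$. The states $\psi_{\rm in}=K_{\rm in}^\dagger\Phi$ and $\psi_{\rm out}=K_{\rm out}\Phi$ satisfy $U\psi_{\rm in}=e^{-i\varsigma\Theta}\psi_{\rm out}$. For each of them we define the misalignment

$$\delta=\big|\arccos(\varsigma\langle\psi|ZZ|\psi\rangle)-\alpha\big|.\tag{7}$$

We then set

$$h(\delta)=\delta-\sin\delta,\qquad \kappa=\frac{h(\delta_{\rm in})+h(\delta_{\rm out})}2,\qquad \Delta=\min\Big(|c|,\frac\pi2-a\Big)\le\frac\pi4.\tag{8}$$

The gates with $\Delta=0$ have Haar measure zero.

Complex conjugation in the computational basis, $H\to-\bar H$, reverses the sign of $c$, replaces $\alpha$ by $\pi-\alpha$, and preserves both misalignments. In the proofs we may therefore take $c<0$. Equation (3) then holds with

$$\lambda_0=\Theta,\qquad\lambda_j=D_j-\Theta,\qquad(D_1,D_2,D_3)=(a,b,|c|),$$

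and with $\psi_{\rm in}=O_R^Tf_0$ and $\psi_{\rm out}=O_Lf_0$. For $\Delta>0$ we have $0<\lambda_0-\lambda_j<\pi$. The state $\psi_{\rm in}$ is then a nondegenerate eigenvector of $U^TU$, so the misalignments do not depend on the decomposition.

## III. Results

### A. Minimum gate time

**Result 1 (lower bound).** If $\Delta\ge2\pi\epsilon$, then

$$T^*\ge T_0+\frac\kappa\Omega-\frac{(\delta_{\rm in}+\delta_{\rm out})^2}{4\sin\Delta}\,\frac\nu{\Omega^2}.\tag{9}$$

**Result 2 (single-pulse schedule).** If $|c|\ge36\epsilon$, then $U$ is implemented exactly by one CR pulse of constant $g$, accompanied by at most 23 constant drive segments with $|u_k|\le\Omega$. Its duration satisfies

$$T\le T_0+\frac\kappa\Omega+\frac{14}{|c|}\Big(\sin^4\frac{\delta_{\rm in}}2+\sin^4\frac{\delta_{\rm out}}2\Big)\frac\nu{\Omega^2}.\tag{10}$$

If $\delta_{\rm in}=\delta_{\rm out}=0$, the condition $|c|\ge16\pi\epsilon/3$ suffices, and $T=T^*=T_0$.

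Together these give, for every gate with $\Delta>0$,

$$\boxed{\,T^*=\frac{a+b+|c|}{2\nu}+\frac{(\delta_{\rm in}-\sin\delta_{\rm in})+(\delta_{\rm out}-\sin\delta_{\rm out})}{2\Omega}+O\Big(\frac\nu{\Omega^2}\Big)\,}\tag{11}$$

All $O$ terms refer to $\Omega\to\infty$ with $U$, $\nu$ and $\alpha$ fixed. Because $T^*$ is nonincreasing in $\Omega$, such a gate reaches $T_0$ at some finite drive *if and only if* both misalignments vanish.

### B. Proof of the lower bound

Take any schedule for $U$, and absorb its virtual $Z$ rotations into $U$. This changes neither the coefficients nor the misalignments.

Cut off an initial interval of length $\delta_{\rm in}/2\Omega$ and a final interval of length $\delta_{\rm out}/2\Omega$. Their total length is $\eta/\nu$, where

$$2\eta=\epsilon(\delta_{\rm in}+\delta_{\rm out})\le\Delta .$$

By Eq. (5) the intervals do not overlap. The middle part of the schedule is locally equivalent to $U'=V_{\rm out}^\dagger UV_{\rm in}^\dagger$. Here the $V$'s are generated by the coupling $\tilde H(t)$ in the interaction picture of the local terms, referred to times $0$ and $T$ respectively.

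Let $x$ be the sum over the two intervals of $\int\psi^T\tilde H\psi\,dt$, with $\psi=\psi_{\rm in}$ and $\psi=\psi_{\rm out}$ respectively. At distance $t$ from the relevant endpoint, Eq. (6) bounds the integrand by $\nu\cos(\delta-2\Omega t)$. Hence

$$x\le\tfrac\epsilon2(\sin\delta_{\rm in}+\sin\delta_{\rm out}),\qquad\eta-x\ge\epsilon\kappa.\tag{12}$$

The Lemma gives phases $\lambda_j'$ for $U'$ within $\eta$ of the $\lambda_j$. The coefficients of $U'$ therefore have modulus at most $a+2\eta\le\pi/2$. Applying Eq. (5) to the middle part,

$$\nu T\ge\eta+\max_j\lambda_j'.\tag{13}$$

To bound this maximum, put $y_j=2(\Theta-\lambda_j')$ and consider

$$m=e^{2i\Theta}\,\psi_{\rm in}^TU'^TU'\psi_{\rm in}=\sum_jp_je^{iy_j},$$

where the $p_j$ are probabilities. If $\tilde H$ is scaled by $s$, then $m(0)=1$, $m'(0)=2ix$ and $|m''(s)|\le4\eta^2$. Thus $|m-1-2ix|\le2\eta^2$.

Let $y=\min_jy_j$. We have $|y|\le\Delta$ and $y_j\le2(a+b)+2\eta\le2\pi-3\Delta$. It follows that

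$$0\le y+\Delta\le y_j+\Delta\le2\pi-(y+\Delta).$$

Consequently the function

$$F(t)=\frac{\cos\Delta-\cos(t+\Delta)}{\sin\Delta}=\sin t+(1-\cos t)\cot\Delta$$

satisfies $F(y_j)\ge F(y)$. It is convex on $[-\Delta,\Delta]$, with $F(0)=0$ and $F'(0)=1$, so $F(y)\ge y$. Therefore

$$y\le\sum_jp_jF(y_j)={\rm Im}\,m+(1-{\rm Re}\,m)\cot\Delta\le2x+\frac{2\eta^2}{\sin\Delta}.$$

Since $\max_j\lambda_j'=\Theta-y/2$, Eqs. (12) and (13) give Eq. (9). ∎

### C. Construction of the single-pulse schedule

We fix $g=\nu N$ with $N=(\sin\alpha,0,\cos\alpha)$, and rotate the target's coordinates so that $N$ becomes $-\hat z$. The coupling is then $-\nu ZZ$. It equals $+\nu$ on $f_0,f_z$ and $-\nu$ on $f_x,f_y$. Fields with $|u_k|\le\Omega$ are admissible in any coordinates. Either hypothesis of Result 2 implies $\epsilon<1/10$.

Let $w$ be a horizontal unit vector. Two choices of drive give the same two-level Hamiltonian,

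$$H_2=\nu\mathsf Z+\omega\mathsf Y,\qquad|\omega|\le\Omega.\tag{14}$$

- Opposite drives $u_2=-u_1=\omega w$ give $H_2$ on $(f_0,f_w)$.
- Equal drives $u_1=u_2=\omega w$ give $H_2$ on $(f_z,f_{w\times z})$.

In both cases the other two states evolve freely. Equal drives conserve $f_0$, as in the equal-amplitude subschemes of [6, 7]. Running a schedule backwards with negated drives transposes its propagator.

**STEP 1: alignment.** A virtual $Z$ rotation of the target matches the azimuths in Eq. (6), so that the coupling has expectation $\nu\cos\delta_{\rm in}$ in $\psi_{\rm in}$. A virtual $Z$ rotation of the control rotates the plane $(f_0,f_z)$. We may therefore assume

$$\psi_{\rm in}=\cos(\delta/2)f_0-\sin(\delta/2)f_w,\qquad\delta=\delta_{\rm in}.$$

Choose $\gamma\in[3\epsilon,1]$. Appendix A gives a three-segment pulse of opposite drives that takes $\psi_{\rm in}$ exactly to $e^{-i\varphi}f_0$. Its duration $\tau$ and its phase $\varphi\ge0$ satisfy

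$$\tau-\frac\varphi\nu\le\frac{h(\delta)}{2\Omega}+\frac{1.1\,\nu\sin^4(\delta/2)}{\gamma\,\Omega^2},\qquad2\max(\nu\tau,\varphi)\le6.2\epsilon+\arcsin\gamma.\tag{15}$$

Since $H_2$ is traceless, the propagator is $U_{\rm in}=e^{-iP_{\rm in}}R_{\rm in}$. Here $R_{\rm in}$ is the plane rotation taking $\psi_{\rm in}$ to $f_0$, and

$$P_{\rm in}={\rm diag}(\varphi,-\varphi,\nu\tau,-\nu\tau)\quad\text{on }(f_0,f_w,f_z,f_{w\times z}).$$

The schedule ends with the transpose of the corresponding pulse for $\psi_{\rm out}$, namely $U_{\rm out}=R_{\rm out}^Te^{-iP_{\rm out}}$.

**STEP 2: the remaining gate.** It remains to implement

$$U_{\rm mid}=e^{iP_{\rm out}}R_{\rm out}\,U\,R_{\rm in}^Te^{iP_{\rm in}} .$$

This gate multiplies $f_0$ by $e^{-i\Theta'}$, where $\Theta'=\Theta-\varphi_{\rm in}-\varphi_{\rm out}$. Applying the Lemma to its $3\times3$ block on $(f_x,f_y,f_z)$ gives

$$U_{\rm mid}=e^{-i\Theta'}\oplus e^{i\Theta'}Q_L\,{\rm diag}(e^{-iD_j'})\,Q_R,\qquad\textstyle\sum_jD_j'=2\Theta',\tag{16}$$

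with $Q_L,Q_R\in SO(3)$. By Eq. (15), $D_j'\ge|c|-12.4\epsilon-2\arcsin\gamma$.

Take $\gamma=|c|/12$. Then $\arcsin\gamma\le0.084|c|$, and $|c|\ge36\epsilon$ implies

$$D_j'\ge17.5\epsilon>16\pi\epsilon/3.\tag{17}$$

If both misalignments vanish, STEP 1 has no pulses and $D_j'=D_j\ge16\pi\epsilon/3$.

**STEP 3: rotations without loss of time.** Under equal drives the propagator has the form $e^{-i\nu t}\oplus e^{i\nu t}W$. Let $R_w$ denote a real rotation about $w$. We use three operations on $W$.

- A *wait* of length $t$, with an optional drive $\omega$ along $\hat z$, gives $R_z(\omega t)\,e^{-2i\nu t\,zz^T}$.
- A *turn* gives $e^{-i\beta(1-ww^T)}R_w(\pi+\mu)$ for any $\mu\in[0,\pi/2]$. It takes time $\beta/\nu$, with $\beta\le7\pi\epsilon/6$.
- A *loop* gives $e^{-i\beta(1-ww^T)}R_w(\pi)$ in time $\beta/\nu$. Its $\beta$ can be matched to that of any turn.

Appendix B constructs turns from three segments and loops from one.

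A turn followed by a matched loop about the perpendicular horizontal axis equals a real rotation followed by $e^{-i\beta(1+zz^T)}$. This phase factor is diagonal in every orthonormal frame that has a vertical axis.

Let $v_j$ be the rows of $Q_R$ and $v_j'$ the columns of $Q_L$. We need $Wv_j=e^{-iD_j'}v_j'$. In the following sequence, each $v_j$ is a real vector times a phase after every line.

| Operation | Phases added to $v_1,v_2,v_3$ |
|---|---|
| Turn that makes $v_1$ vertical, then the matched loop | $2\beta_1,\ \beta_1,\ \beta_1$ |
| Wait $t_1$ | $2\nu t_1,\ 0,\ 0$ |
| Turn with $\mu=\pi/2$ about the image of $v_2$ | $\beta_0,\ 0,\ \beta_0$ |
| Wait $t_3$ | $0,\ 0,\ 2\nu t_3$ |
| Turn with $\mu=\pi/2$ about $\pm$ the image of $v_1$ | $0,\ \beta_0,\ \beta_0$ |
| Wait $t_2$ | $0,\ 2\nu t_2,\ 0$ |
| Transpose of the first line, built for $v_2'$ | $\beta_2,\ 2\beta_2,\ \beta_2$ |

Choose $t_j$ so that the total phase on $v_j$ is $D_j'$. The $\beta$ terms contribute at most $14\pi\epsilon/3$ to each phase. Since $D_j'\ge16\pi\epsilon/3$, we get $t_j\ge\pi/3\Omega$.

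Choose the sign in the fifth line so that $v_2$ ends along $+v_2'$. The total real rotation then differs from $Q_LQ_R$ by a rotation about $v_2'$. This is equivalent to a rotation about $\hat z$, by at most $\pi$, before the last line.

We supply that rotation during the waits, whose total length is at least $\pi/\Omega$. The contributions of the three waits add, because the axes of the intervening turns follow the images of the $v_j$.

On each line, the sum of the three phases is $2\nu$ times the duration. The sequence therefore lasts exactly $\Theta'/\nu$ and equals $U_{\rm mid}$. The total time is

$$T=T_0+(\tau_{\rm in}-\varphi_{\rm in}/\nu)+(\tau_{\rm out}-\varphi_{\rm out}/\nu),\tag{18}$$

and Eq. (15) gives Eq. (10). There are at most $3+17+3=23$ segments. ∎

Computing the schedule requires only matrix diagonalization and elementary functions.

### D. The basis gate $R_{ZZ}(\theta)$

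The basis gate of [3], $R_{ZZ}(\theta)=e^{-i\theta ZZ/2}$, has $\Delta=0$ and needs a separate treatment.

**Result 3.** For $0<\theta\le\pi/2$ and $0<\alpha\le\pi/2$,

$$T^*(R_{ZZ}(\theta))=\frac\theta{2\nu}+\frac{2(\alpha-\sin\alpha)}\Omega+O\Big(\frac\nu{\Omega^2}\Big).\tag{19}$$

The following schedule is exact whenever $\tan(\theta/4)\ge2\epsilon\sin\alpha$. In the original coordinates, keep $g=\nu N$ and $u_1=0$. Apply $u_2=\Omega\hat y,\ 0,\ -\Omega\hat y$ for times $\tau,s,\tau$. With $\tan\varrho=2\epsilon$, these times are given by

$$\cos\nu s=\cos\tfrac\theta2+2\epsilon\sin\alpha\sin\tfrac\theta2,\qquad\tau=\xi\cos\varrho/\Omega,\tag{20}$$

$$\xi=\arg(-\sin\varrho\cos\nu s+i\sin\nu s)-\arg\big(\cos\varrho\sin\alpha\sin\tfrac\theta2-\sin\varrho\cos\tfrac\theta2+i\cos\alpha\sin\tfrac\theta2\big).$$

To verify this, let the control be $|0\rangle$. The first segment $B$ rotates the target by $\xi$ about $\sin\varrho\,N+\cos\varrho\,\hat y$, and the last segment equals $YB^\dagger Y$. The target propagator is thus $YB^\dagger(q\cdot\boldsymbol\sigma)B$, while $e^{-i\theta Z/2}=Y(p\cdot\boldsymbol\sigma)$, where

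$$q=\cos\nu s\;\hat y+\sin\nu s\;\hat y\times N,\qquad p=\cos\tfrac\theta2\,\hat y+\sin\tfrac\theta2\,\hat x .$$

The first equation of (20) gives $p$ and $q$ equal components along the rotation axis. The angle $\xi$ is the difference of their azimuths about it. Hence $B$ rotates $p$ into $q$, and the propagator is $e^{-i\theta Z/2}$.

For control $|1\rangle$ the Hamiltonian is conjugated by $Y$, which gives $e^{i\theta Z/2}$. Finally, $\xi=\alpha+O(\epsilon)$ and $\nu s=\theta/2-2\epsilon\sin\alpha+O(\epsilon^2)$. This proves the upper bound in Eq. (19). Appendix C proves the lower bound.

### E. Immunity to Stark-shift drift

Reference [3] identifies drift of the large $ZI$ coefficient as a weakness of echo-free gates. To the order of Eq. (11), it can be compensated at no cost.

**Result 4.** Let $c\ne0$. For all sufficiently large $\Omega$, a schedule with one CR pulse implements $U$ in time at most $T_0+\kappa/\Omega+O(\nu/\Omega^2)$, and its propagator changes only by $O(\zeta^2)$ when a constant term $\zeta ZI$ is added to $H$.

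The proof is in Appendix D. The same schedule cancels, to first order, the static $ZZ$ coupling of the control to idle spectators.

### F. Comparison with earlier schemes

Take $\alpha=\pi/2$, close to the value $0.499\pi$ measured in [3]. Then $\delta=\arcsin|\langle ZZ\rangle|$.

For a Haar-random gate, $\psi_{\rm in}$ and $\psi_{\rm out}$ are each uniformly distributed over the maximally entangled states. Thus $\langle ZZ\rangle$ is uniform on $[-1,1]$. The means of $\delta$ and $\sin\delta$ are $\pi/2-1$ and $1/2$.

Now consider any scheme that places a bounded pulse of length $T_0$ between separate single-qubit layers, as ReQISC does. By Sec. III A, that pulse has zero misalignment. By Eq. (6), its layers take at least $(\delta_{\rm in}+\delta_{\rm out})/2\Omega$, however they are optimized. To leading order, our schedule is shorter by at least $(\sin\delta_{\rm in}+\sin\delta_{\rm out})/2\Omega$.

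The table gives the leading overhead $\Omega(T-T_0)$ for gates with $\Delta>0$.

| Scheme | Haar average | Worst case |
|---|---|---|
| Generic three-pulse layout of [3] | $\ge4\pi\approx12.6$ | $\ge4\pi$ |
| Pulse of length $T_0$ with separate layers | $\ge\pi/2-1\approx0.571$ | $\ge\pi/2\approx1.571$ |
| This work (optimal) | $(\pi-3)/2\approx0.071$ | $\pi/2-1\approx0.571$ |

The worst case is attained by $\sqrt{\rm SWAP}$.

SWAP itself has no overhead. Up to a phase it equals $(I\otimes k)\,U_d(\frac\pi2,\frac\pi2,\frac\pi2)\,(k^\dagger\otimes I)$ for every $k\in SU(2)$. The choice $k=e^{-i\alpha Y/2}$ makes both misalignments zero. Result 2 therefore gives, for every $\alpha$ and with all local gates included,

$$T^*({\rm SWAP})=\frac{3\pi}{4\nu}\qquad\text{for }\Omega\ge\frac{32}3\nu.\tag{21}$$

As an illustration, take $\nu=1.06\times10^{-3}/dt$ from [3], where $dt=0.222$ ns. Assume that a $\pi$ rotation takes $160\,dt$, so that $\Omega/\nu\approx18.5$.

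- For $R_{ZZ}(\pi/2)$, Eq. (20) evaluates to $805\,dt$, against $T_0\approx741\,dt$. The overhead is $64\,dt$. Two separate rotations by $\alpha$ cost $160\,dt$, and two generic layers of [3] cost at least $320\,dt$.
- For SWAP, Eq. (21) applies and gives the exact optimum, about $2223\,dt$.

## IV. Discussions

The schedules depend only on the Hamiltonian coefficients, which the tomography of [3] measures. They do not need its perturbative assumption that the local target field is nearly parallel to $N$. They do need single-qubit drives and detunings during the CR pulse. A fixed crosstalk field changes the usable $\Omega$ by a constant, which affects Eq. (11) only at order $\Omega^{-2}$. The case $\alpha=0$ is a pure Ising coupling, the type studied in [10].

Optimality is relative to the model of Eq. (4). That model omits leakage, finite pulse edges and the dependence of $\nu$ on detuning. The CR edges in [3] are at least as long as the overheads computed above and would have to be included in a device implementation. Our schedule has one pair of such edges instead of three. We make no claim about measured fidelity.

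The condition $|c|\ge36\epsilon$ is a conservative worst-case guarantee. It cannot hold at the illustrative ratio $\Omega/\nu\approx18.5$, although Eqs. (20) and (21) do apply there. For a particular gate, the construction succeeds whenever the three computed waits are nonnegative and long enough for the rotation about $\hat z$.

Two cases remain open. We have not determined the sharp coefficient for general gates with $c=0$. On the face $a=\pi/2$, Result 2 applies but is not in general matched by a lower bound.

## V. Conclusion

We determined the minimum duration of a generic SU(4) gate on a CR device through first order in the inverse Rabi frequency, with explicit remainders on both sides. The cost of all single-qubit operations reduces to two misalignment angles, each contributing $(\delta-\sin\delta)/2\Omega$. One CR pulse with closed-form drives attains this cost, and the schedule can be modified to cancel Stark-shift drift at the same order. We also obtained the optimal overhead of $R_{ZZ}(\theta)$ and the exact minimum time of SWAP at finite drive.

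## Appendix

In Appendices A and B, put $\tan\rho=\epsilon$, $C=\cos\rho$ and $S=\sin\rho$. A segment of Eq. (14) with $\omega=\pm\Omega$ rotates the Bloch vector about $A_\pm=(0,\pm C,S)$ at rate $2\Omega/C$. We write $B_\pm(\xi)$ for such a rotation by $\xi$. A quarter rotation about $A_+$ carries $e_+=(0,-S,C)$ to $\hat x$. A quarter rotation about $A_-$ carries $\hat x$ to $e_-=(0,S,C)$.

### A. Alignment pulse

We use a bang–off–bang pulse, a form familiar from two-level control [17]. The initial Bloch vector is $(-\sin\delta,0,\cos\delta)$ with $0<\delta\le\pi$. Define an overshoot angle $\chi$ by

$$\sin\chi=\epsilon(1-\cos\delta)/\gamma\le\tfrac23\sin^2(\delta/2).$$

Then $\chi<0.73$ and $\chi\le1.1\sin\chi$. Also $1-\cos\chi\le\sin\chi\le(1-\cos\delta)/2$. Hence

$$y_1=-\epsilon(\cos\chi-\cos\delta),\qquad y_2=-\epsilon(1-\cos\chi)$$

satisfy $-\gamma\sin\chi\le y_1\le y_2\le0$. The three segments are as follows.

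1. With $\omega=\Omega$, the quantity $y+\epsilon z$ is conserved. The vector passes the top of its circle, and we stop at $y=y_1$, $z=\cos\chi$, $x\ge0$.
2. With $\omega=0$, the vector precesses until $y=y_2$. This takes a time $s$ with $2\nu s=\arcsin(y_2/\sin\chi)-\arcsin(y_1/\sin\chi)\le\arcsin\gamma$.
3. With $\omega=-\Omega$, the conserved quantity $-y+\epsilon z$ equals $\epsilon$, so the vector reaches the north pole.

The rising and falling parts of the first segment have rotation angles

$$\arg(C\cos\delta+i\sin\delta),\qquad\arg\Big(C\cos\chi-Sy_1+i\sqrt{\sin^2\chi-y_1^2}\Big)\le\arg(C\cos\chi+i\sin\chi).$$

For $\vartheta\in[0,\pi]$ we have $C\arg(C\cos\vartheta+i\sin\vartheta)\le\vartheta$. Below $\pi/2$ this follows from concavity of the arctangent. From $\pi/2$ on, the argument itself is at most $\vartheta$. The two parts therefore last at most $\delta/2\Omega$ and $\chi/2\Omega$.

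The third segment follows a minor arc of radius $C$ and chord $2\sin(\chi/2)$ at speed $2\Omega$. It lasts

$$\tau_3=\frac C\Omega\arcsin\frac{\sin(\chi/2)}C\le\frac{\pi\chi}{4\Omega}.$$

The amplitude $c_0$ of $f_0$ obeys $\frac d{dt}\arg c_0=-\nu-\omega y/(1+z)$. Its initial phase is zero, by continuity in the case $\delta=\pi$. Substituting the conserved quantities gives

$$\tau-\frac\varphi\nu=\int_{\rm first}\frac{z-\cos\delta}{1+z}\,dt-\int_{\rm third}\frac{1-z}{1+z}\,dt.\tag{A1}$$

Both integrands lie in $[0,1]$, and the first increases with $z$. On the rising part $z\le\cos(\delta-2\Omega t)$, so this part contributes at most

$$\frac1{2\Omega}\int_0^\delta\frac{\cos\vartheta-\cos\delta}{1+\cos\vartheta}\,d\vartheta=\frac{h(\delta)}{2\Omega}.$$

The falling part contributes at most $\chi\sin^2(\delta/2)/2\Omega$. This proves the first inequality of Eq. (15).

Equation (A1) also gives $0\le\varphi\le\nu(\tau+\tau_3)$. The second inequality follows from

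$$2\nu(\tau+\tau_3)\le\epsilon[\delta+(1+\pi)\chi]+\arcsin\gamma\le6.2\epsilon+\arcsin\gamma .$$

### B. Turns and loops

The turn is an exact, known-detuning version of the short CORPSE pulse [18]. Exact three-bang rotations also appear in [19]. For $\mu\in[0,\pi/2]$ set

$$\sin\phi=\frac{\sin\mu}{2C},\qquad\xi=\arg(\cos\mu+iC\sin\mu)-\arg(\cos\phi+i\cos2\rho\,\sin\phi).$$

The vectors $p=(\cos\mu,0,\sin\mu)$ and $q=\cos\phi\,\hat x+\sin\phi\,e_-$ have the same component along $A_+$. The two arguments above are their azimuths in the plane $(\hat x,e_+)$. Both lie in the first quadrant, and $q$ has the smaller $e_+$ component, so $\xi\ge0$.

Thus $G=B_-(\pi-\phi)B_+(\xi)$ takes $p$ through $q$ to $-\hat x$. Using $\mathsf XB_\pm^\dagger\mathsf X=B_\pm$, we obtain

$$B_+(\xi)B_-(2\pi-2\phi)B_+(\xi)=\mathsf XG^\dagger\mathsf XG=-\mathsf X(p\cdot\boldsymbol\sigma)=-e^{-i\mu\mathsf Y}.$$

On the plane $(f_z,f_{w\times z})$ this is the real rotation by $\pi+\mu$. Extracting the factor $e^{i\nu\tau}$ gives the form used in STEP 3, with $\beta=\nu\tau$ and $\tau=(\pi+\xi-\phi)C/\Omega$.

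*Upper bound on $\tau$.* Concavity of the arctangent gives $\xi\le\mu-\phi\cos2\rho$. Also $\phi\ge\mu/3$, because $\sin\mu\ge2\sin(\mu/3)$. Hence $\xi-\phi\le\mu(1-2C^2/3)$, and

$$\Omega\tau\le\pi(3C/2-C^3/3)\le7\pi/6 .$$

*Lower bound on $\tau$.* Since $C^2\ge1/2$, we have $\sin^2\phi\le1-\cos^4(\mu/2)$. This implies $p\cdot q=\cos\mu\cos\phi+\frac12\sin^2\mu\le\cos\phi$. Hence $\xi\ge\angle(p,q)\ge\phi$, and $\tau\ge\pi C/\Omega$.

A loop is one segment with $\tau\sqrt{\nu^2+\omega^2}=\pi$, whose two-level propagator is $-1$. Its duration can be any value in $[\pi C/\Omega,\pi/\nu]$. This interval contains the duration of every turn.

### C. Lower bound for $R_{ZZ}(\theta)$

For large $\Omega$, cut off intervals of length $\alpha/\Omega$ at both ends, and define $U'$ and $\tilde H$ as in Sec. III B.

In time $t$ the target's $z$ axis tilts by at most $\Omega t$. Therefore $|{\rm tr}(ZZ\tilde H)|/4\le\nu\cos(\alpha-\Omega t)$. The integral $x$ of ${\rm tr}(ZZ\tilde H)/4$ over both intervals thus satisfies $|x|\le2\epsilon\sin\alpha$.

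Here $U^TU=UU^T=e^{-i\theta ZZ}$, regardless of virtual $Z$ rotations. Expanding in $\tilde H$ gives

$$\tfrac14{\rm tr}(U'^TU')=\cos\theta+2x\sin\theta+O(\epsilon^2).$$

By Eq. (3), the real part of the left side has modulus $\cos a'\cos b'\cos c'$, where $(a',b',c')$ are the Weyl-chamber coefficients of $U'$. Either $a'+b'+|c'|>\pi/2\ge\theta$, or this product is at least $\cos(a'+b'+|c'|)$. In both cases

$$a'+b'+|c'|\ge\theta-4\epsilon\sin\alpha-O(\epsilon^2).$$

Applying Eq. (5) and adding $2\alpha/\Omega$ completes the proof of Eq. (19). ∎

### D. Cancellation of Stark-shift drift

We work in the coordinates of Sec. III C. Let $\mathcal U(t)$ be the propagator and $\tilde Z(t)=\mathcal U^\dagger(ZI)\mathcal U$. We must arrange that $E=\int_0^T\tilde Z\,dt$ vanishes.

Let $\mathcal S(\psi)$ be the 14-dimensional space of traceless Hermitian matrices with zero expectation in $\psi$. In the schedules below, $\mathcal U(t)\psi_{\rm in}$ always lies in a plane spanned by $f_0$ and some $f_w$ with $w$ horizontal. The operator $ZI$ maps that plane to its orthogonal complement. Hence $\tilde Z(t)\in\mathcal S(\psi_{\rm in})$ exactly.

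*A spanning sequence.* For unit vectors $n_k$ and times $s_k>0$, define

$$H_n=-\nu(n\cdot\boldsymbol\sigma)\otimes(n\cdot\boldsymbol\sigma),\qquad V_k=e^{-is_kH_{n_k}}V_{k-1},\qquad Z_k=V_{k-1}^\dagger(n_k\cdot\boldsymbol\sigma\otimes I)V_{k-1},$$

with $V_0=1$. We claim that some finite sequence with $\sum_ks_k<|c|/8\nu$ has $Z_k$ spanning $\mathcal S(f_0)$.

Choose such a sequence whose span $L$ has maximal dimension, and let $V$ be its propagator. Short extensions cannot enlarge $L$. Therefore $VLV^\dagger$ contains $V'^\dagger(ZI)V'$ for every product $V'$ of factors $e^{-isH_n}$ with small positive times. By analyticity, the same holds for all real times.

We have $H_n=\nu[1\oplus(2nn^T-1)]$. The $3\times3$ blocks span the real symmetric matrices, and their commutators span $\mathfrak{so}(3)$. The products $V'$ thus form the group of matrices $(\det G)^{-1}\oplus G$ with $G\in U(3)$.

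Under this group, $\mathcal S(f_0)$ splits into two inequivalent irreducible parts. They are the traceless $3\times3$ block, of dimension 8, and the off-diagonal block, of dimension 6. The operator $ZI$ has a nonzero component in each, so its orbit spans both. This proves the claim. The sequence does not depend on $\Omega$ or $\gamma$.

*The schedule.* Use STEP 1 with a small fixed $\gamma$. After the input alignment, insert undriven waits of lengths $s_k$.

Precede the $k$th wait by an equal drive of duration at most $\pi/\Omega$, chosen so that the accumulated ideal rotation takes $n_k$ to $\hat z$. Interrupt that wait at time $s_k/2+x_k$ by a loop of minimal duration. The loop commutes with the undriven evolution, so the propagator does not depend on $x_k$. The loop also reverses $ZI$ up to $O(\epsilon)$.

By the Lemma, the remaining gate has the form (16) with

$$D_j'\ge3|c|/4-2\arcsin\gamma-O(\epsilon).$$

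Implement it by STEP 3, interrupting each wait at its midpoint by a minimal loop about the image of a horizontal $v_j$. These loops add $O(\epsilon)$ to the diagonal phases, which we subtract from the waits. Their real rotations are absorbed in the choice of sign and in the rotation about $\hat z$.

All added segments use equal drives, so Eq. (18) still holds. By Eq. (15), the duration is at most $T_0+\kappa/\Omega+2.2\nu/(\gamma\Omega^2)$.

*Solving $E=0$.* The operator $\tilde Z$ is constant during each uninterrupted part of a wait. Hence $E$ is exactly affine in the $x_k$:

$$E(x)=E(0)+\sum_kx_k\big[2U_{\rm in}^\dagger Z_kU_{\rm in}+O(\epsilon)\big].$$

At $x=0$ the two halves of each wait cancel up to $O(1/\Omega)$. The undriven parts of the two alignment pulses last at most $\arcsin(\gamma)/\nu$ in total, and all other segments last $O(1/\Omega)$. Thus

$$\|E(0)\|\le\arcsin(\gamma)/\nu+O(1/\Omega).$$

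Both $E(0)$ and the bracketed coefficients lie in $\mathcal S(\psi_{\rm in})$. For small $\epsilon$ the coefficients span that space, and the linear map has a right inverse bounded independently of $\gamma$ and $\Omega$. Taking first $\gamma$ small and then $\Omega$ large gives a solution of $E(x)=0$ with $|x_k|<s_k/2$. This proves Result 4. ∎
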